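# The discrepancy of two random hypergraphs: sharp asymptotics and a limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Naves and Sudakov determined the relative discrepancy of two random $k$-uniform hypergraphs up to a constant factor. We determine it up to a factor $1+o(1)$, for every $k$ and throughout their range of densities. For graphs this settles the critical window and the constant-density case, both left open by Du, Gong and Huang. Outside the sparse regime the relative error is polynomially small. For $k\ge3$ and constant densities we also prove a Gumbel limit law.

## 1. Introduction

Fix $k\ge2$. Let $G\sim\mathcal H_k(n,p)$ and $H\sim\mathcal H_k(n,q)$ be independent binomial random $k$-uniform hypergraphs on $[n]$, with edge indicators $G_e,H_e$. Put $M=\binom nk$, $\hat p=e(G)/M$ and $\hat q=e(H)/M$. For $\pi\in S_n$ define
$$X_\pi=\sum_eG_eH_{\pi e},\qquad X=\max_\pi X_\pi,\qquad \operatorname{disc}(G,H)=\max_\pi|X_\pi-M\hat p\hat q|.$$
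The discrepancy is symmetric and is unchanged by complementing either hypergraph, so one may assume $p\le q\le\frac12$. We write
$$\bar p=1-p,\quad \bar q=1-q,\quad \mu=Mpq,\quad \sigma^2=Mp\bar pq\bar q,\quad x=\sqrt{2\log n!}.$$
As in [9], *w.h.p.* means with probability $1-n^{-\omega(1)}$.

### Previous results

Bollobás and Scott [3] asked for the expected discrepancy of two random graphs of constant density. Ma, Naves and Sudakov [9] determined $\operatorname{disc}(G,H)$ up to a factor depending on $k$ whenever $pn^{k-1}\to\infty$. Bollobás and Scott [4] also obtained order-of-magnitude results.

To our knowledge, leading constants were known only for graphs with $p=q$. Ding, Du and Gong [7] proved that $X\sim n/(2\alpha-1)$ for $p=n^{-\alpha}$ with $\frac12<\alpha<1$. With $p_c=\sqrt{\log n/n}$, Du, Gong and Huang [8] proved that, in probability,
$$X-\mu\sim\frac{n\log n}{\log(\log n/(np^2))}\quad\Big(\frac{\log n}n\le p\ll p_c\Big),\qquad X-\mu\sim\sqrt{n^3p^2\log n}\quad(p_c\ll p\ll1).$$
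They explicitly left open both constant $p$ and the critical window $p\asymp p_c$, which they call "arguably the most intriguing regime".

### New results

For $-pq\le\delta\le p\bar q$, let $P_\delta$ be the law on $\{0,1\}^2$ with means $p,q$ and covariance $\delta$. Its mutual information is
$$I(\delta)=(pq+\delta)\log\frac{pq+\delta}{pq}+(p\bar q-\delta)\log\frac{p\bar q-\delta}{p\bar q}+(\bar pq-\delta)\log\frac{\bar pq-\delta}{\bar pq}+(\bar p\bar q+\delta)\log\frac{\bar p\bar q+\delta}{\bar p\bar q}.$$
Define
$$\delta_*=\max\{\delta\in[0,p\bar q]:MI(\delta)\le\log n!\},\qquad \Delta=M\delta_*.$$

**Theorem 1.** Let $k\ge2$, $p\le q\le\frac12$ and $pn^{k-1}\to\infty$.

1. W.h.p. $\operatorname{disc}(G,H)=(1+o(1))\Delta$.
2. For each $c>0$ there is $a=a(k,c)>0$ such that, if $\mu\ge cn\log n$, then w.h.p. $\operatorname{disc}(G,H)=(1+O(n^{-a}))\Delta$.
3. If $\mu/(n\log n)\to\infty$, then part 2 holds for every fixed $a<\frac12$.

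The same estimates hold for $X-\mu$ and for $\mathbb E\operatorname{disc}(G,H)$.

To make $\Delta$ explicit, let $\gamma=n\log n/\mu$ and $\varphi(u)=(1+u)\log(1+u)-u$, and let $\varphi^{-1}$ be the inverse of $\varphi$ on $[0,\infty)$. Then
$$\Delta\sim\begin{cases}\sigma\sqrt{2n\log n}&\text{if }\gamma\to0,\\ \mu\,\varphi^{-1}(\gamma)&\text{if }\gamma\asymp1\text{ and }q\to0,\\ \min\{Mp\bar q,\ n\log n/\log\gamma\}&\text{if }\gamma\to\infty.\end{cases}\tag{1}$$
For graphs in the critical window $p=q=\sqrt{c\log n/n}$, we therefore have w.h.p.
$$X\sim\tfrac c2\big(1+\varphi^{-1}(2/c)\big)\,n\log n.$$
For constant $p,q$, Taylor expansion gives $\Delta=\sigma x+O(n\log n)$. So for two graphs of constant density $p$, the question of Bollobás and Scott has the answer
$$\mathbb E\operatorname{disc}(G,H)=p(1-p)\,n^{3/2}\sqrt{\log n-1}+O(n^{1+\varepsilon})\qquad\text{for every }\varepsilon>0.$$

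For $k\ge3$ we also determine the fluctuations.

**Theorem 2.** Fix $k\ge3$ and $p,q\in(0,1)$. Put $\kappa=(1-2p)(1-2q)/\sigma$ and
$$z=x+\frac1x\log\frac{2\cosh(\kappa x^3/6)}{x\sqrt{2\pi}}.$$
Then for every real $y$,
$$\mathbb P\big(\operatorname{disc}(G,H)\le\sigma(z+y/x)\big)\to\exp(-e^{-y}).$$

We do not obtain a limit law for $k=2$.

### Methods

Section 3 adapts the truncated second moment over edge orbits that Wu, Xu and Yu [11] developed for correlation testing. As in [8], Talagrand's inequality then boosts a small probability of success. Section 4 combines balanced subhypergraphs (compare the balanced trees of [7]), a spread-type second moment (compare [10]) and a sprinkling inequality. Section 5 proves a non-Gaussian analogue of Berman's normal comparison [2], using a Lindeberg interpolation in the spirit of [5].

Throughout, $n$ is large. Notation introduced inside Sections 3–5 is local to its section.

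## 2. Preliminaries and the upper bound

Let $\mathbb E_0$ denote expectation under $P_0$, and let $g,h$ be the two coordinates, standardized to mean 0 and variance 1. Then
$$\ell:=\frac{dP_\delta}{dP_0}=1+\rho gh,\qquad \rho=\frac{\delta}{\sqrt{p\bar pq\bar q}},\qquad I(\delta)=\mathbb E_0\,\ell\log\ell=\mathbb E_0\,\varphi(\ell-1).$$
The function $I$ is convex, nonnegative and zero at 0. Since $0\le\varphi(u)\le u^2$, for $\delta\ge0$ we have
$$pq\,\varphi(\delta/pq)\le I(\delta)\le\min\{\rho^2,\ pq\,\varphi(\delta/pq)+6\delta^2/p\}.\tag{2}$$
Using also $Mp\ge n$, we get
$$\mu\varphi(\Delta/\mu)\le\log n!,\qquad \Delta\ge\min\{Mp\bar q,\ \sigma\sqrt{\log n!}\}\ge\tfrac12\sqrt{\mu n}.\tag{3}$$

If $\delta=o(pq)$, then $\ell\to1$ uniformly and $I(\delta)\sim\rho^2/2$. This gives the first line of (1). The other two lines follow from (2), because the term $6\delta^2/p$ is negligible in those regimes.

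We also have
$$I(|\delta|)\le I(\delta).\tag{4}$$
Indeed, for $|\delta|\le pq$,
$$I(\delta)=\sum_{r\ge2}\frac{(-\rho)^r\,\mathbb E_0g^r\,\mathbb E_0h^r}{r(r-1)},$$
and all moments of $g$ and $h$ are nonnegative because $p,q\le\frac12$.

By Chernoff's bound, w.h.p. both $\hat p/p$ and $\hat q/q$ are $1+O(\log n/\sqrt{Mp})$. On this event, (3) gives
$$M\hat p\hat q-\mu=O(\sqrt\mu\log n)=O(\Delta\log n/\sqrt n).\tag{5}$$

**Lemma 3.** W.h.p. $\operatorname{disc}(G,H)\le(1+O(\log n/\sqrt n))\Delta$.

*Proof.* Let $Q_\pi$ be the empirical law of the $M$ pairs $(G_e,H_{\pi e})$. It has means $\hat p,\hat q$ and covariance $\delta_\pi=X_\pi/M-\hat p\hat q$.

There are at most $(M+1)^3$ possible empirical laws, and each law $Q$ occurs with probability at most $\exp(-M\,\mathrm{KL}(Q\|P_0))$ [6, Ch. 11]. So w.h.p. $M\,\mathrm{KL}(Q_\pi\|P_0)\le\log n!+\log^2n$ for all $\pi$. Since $P_0$ is a product measure, $\mathrm{KL}(Q_\pi\|P_0)$ is at least the mutual information of $Q_\pi$.

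We now correct the means of a sample from $Q_\pi$. If $\hat p>p$, reset its first coordinate to 0 with probability $1-p/\hat p$. If $\hat p<p$, reset it to 1 with probability $(p-\hat p)/(1-\hat p)$. Treat the second coordinate likewise, independently.

The resulting law is $P_{\lambda\delta_\pi}$ with $\lambda=1-O(\log n/\sqrt n)$. By the data-processing inequality and (4),
$$MI(\lambda|\delta_\pi|)\le\log n!+\log^2n.$$
Convexity gives $\lambda|\delta_\pi|\le(1+\log^2n/\log n!)\,\delta_*$. ∎

By (5) and Lemma 3, Theorem 1 reduces to the corresponding lower bounds on $X-\mu$. The statement about expectations then follows because the discrepancy is at most $M$. By passing to subsequences, it suffices to treat $\mu\ge cn\log n$ (Section 3) and $\mu=o(n\log n)$ (Section 4).

**Lemma 4.** If $t\ge1$ and $\mathbb P(X\ge t)\ge e^{-O(\log^2n)}$, then w.h.p. $X\ge t-O(\sqrt t\log^2n)$.

*Proof.* We may take $t$ to be an integer. Changing one edge indicator changes $X$ by at most 1, and the event $X\ge t$ is certified by $2t$ indicators. Talagrand's inequality [1, §7.7] gives
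$$\mathbb P(X\le t-u\sqrt{2t})\,\mathbb P(X\ge t)\le e^{-u^2/4}.$$
Take $u=\log^2n$. ∎

Finally, let $M_j=M-\binom{n-j}k$ be the number of $k$-sets that meet a given $j$-set. Then $jM/n\le M_j\le kjM/n$.

If a permutation $\tau$ moves exactly $j$ points, then at most $jn^{k-2}$ of the $k$-sets meeting those points are $\tau$-invariant. This is because such a set contains both $v$ and $\tau v$ for some moved point $v$.

## 3. The critical and dense regimes

Assume $\mu\ge cn\log n$. From (3) and the inequality $\varphi(u)\ge u^2/(2+u)$ for $u\ge0$, we get $\Delta=O(\sqrt{\mu n\log n})=O(\mu)$. Choose $C_1=C_1(c)\ge1$ with $\Delta^2/\sigma^2\le C_1n\log n$.

There is an absolute constant $C_0\ge1$ such that $u\log^2u\cdot\max(1,u^{-1/2})\le C_0(u-1)^2$ for all $u>0$. Expanding $\ell e^{-\theta\log\ell}$ to second order therefore gives
$$\mathbb E_0\,\ell\log^2\ell\le C_0\rho^2,\qquad\log\mathbb E_0\,\ell^{1-\theta}\le-\theta I(\delta)+C_0\theta^2\rho^2\quad(0<\theta\le\tfrac12).\tag{6}$$

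Set
$$\eta=\frac1{3C_1},\qquad\theta_0=\frac{\eta}{4kC_0C_1},\qquad b_0=\frac{\eta\theta_0}8.$$
For part 2 of Theorem 1, take $a=b_0/2$ and $b=b_0$. For part 3, given $0<a<\frac12$, fix $b$ with $\max(a,b_0)<b<\frac12$. Put
$$\delta=(1-n^{-a})\delta_*,\qquad I=I(\delta),\qquad R=n^{-a}\log n!,\qquad w=\sqrt n\log n.$$
Then $\ell>0$, $M\rho^2\le C_1n\log n$ and $w=o(R)$. By convexity, $MI\le\log n!-R$.

### 3.1 The truncation

For $S\subseteq[n]$ let
$$Y_\pi(S)=\prod_{e\cap S\ne\emptyset}\ell(G_e,H_{\pi e}),\qquad L_\pi=Y_\pi([n]),$$
and define
$$y_j(\theta)=-\theta^{-1}\Big(M_j\log\mathbb E_0\ell^{1-\theta}+\log\binom nj+2\log n\Big).$$
Let $A_\pi$ be the event that the following three conditions hold:

* $X_\pi\ge\mu+M\delta-\sqrt\mu\log n$;
* $\log L_\pi\le MI+w$;
* $\log Y_\pi(S)\ge y_{|S|}(\theta)$ for all $S\subseteq[n]$ and both $\theta\in\{\theta_0,\frac12\}$.

Under the probability measure $L_\pi\,d\mathbb P$, the pairs $(G_e,H_{\pi e})$ are independent with law $P_\delta$. Under this measure the first two conditions hold with probability $1-o(1)$, by Chebyshev's inequality and (6). By Markov's inequality applied to $Y_\pi(S)^{-\theta}$, the third fails for a given $S$ and $\theta$ with probability at most $n^{-2}\binom n{|S|}^{-1}$. Hence
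$$Z=\frac1{n!}\sum_\pi L_\pi\mathbf 1_{A_\pi}\qquad\text{satisfies}\qquad\mathbb EZ=1-o(1).$$

By symmetry, $\mathbb EZ^2=\frac1{n!}\sum_\tau T_\tau$, where $T_\tau=\mathbb E[L_{\rm id}L_\tau\mathbf 1_{A_{\rm id}\cap A_\tau}]$. We shall prove that, uniformly in $\tau$,
$$T_\tau\le f!\,e^{O(\log^2n)}\qquad\text{if $\tau$ has exactly $f$ fixed points.}\tag{7}$$

At most $n!/f!$ permutations have $f$ fixed points, so (7) gives $\mathbb EZ^2\le e^{O(\log^2n)}$. By Cauchy–Schwarz, $\mathbb P(Z>0)\ge e^{-O(\log^2n)}$. Lemma 4 and (3) then show that w.h.p.
$$X-\mu\ge M\delta-O(\sqrt\mu\log^2n)=(1-O(n^{-a}))\Delta,$$
as required.

### 3.2 Proof of (7)

Let $S$ be the set of the $j=n-f$ points moved by $\tau$. Write $L_{\rm id}=L^\circ Y$ and $L_\tau=L^\circ Y'$, where $Y=Y_{\rm id}(S)$ and $Y'=Y_\tau(S)$. The common factor $L^\circ$ has mean 1 and is independent of $(Y,Y')$.

For fixed $\theta\in[\frac12,1]$, let $s_1\ge s_2$ be the singular values of the kernel $K=\ell^\theta$, acting between the $L^2$ spaces of the two marginals of $P_0$.

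The expectation of $(YY')^\theta$ factors over the orbits of $\tau$ on the $k$-sets meeting $S$. An orbit of length $r$ contributes $\operatorname{tr}(KK^*)^r=s_1^{2r}+s_2^{2r}$, and at most $n^{k-1}$ of these orbits have length 1. So whenever $s_2/s_1=O(\rho)$,
$$\mathbb E(YY')^\theta\le s_1^{2M_j}\exp\big(O(n^{k-1}\rho^2+M\rho^4)\big)\le s_1^{2M_j}e^{O(\log^2n)}.\tag{8}$$
For $\theta=1$ we have $s_1=1$ and $s_2=\rho$.

**Case 1: $f\le\eta n$.** By (8),
$$T_\tau\le(1+\rho^2)^{\binom fk}e^{O(\log^2n)},\qquad\text{and}\qquad\binom fk\rho^2\le \frac{C_1f^2\log n}n.$$
If $f\le\sqrt n$, the last quantity is $O(\log n)$. Otherwise it is at most $\frac13f\log n\le\log f!$. This proves (7) in this case.

**Case 2: $f>\eta n$, and either $j\ge n^{1-b_0}$ or $j\le n^{1-b}$.** On $A_{\rm id}$ we have $\log L^\circ\le MI+w-y_j(\theta_0)$. Apply this to one factor $L^\circ$ in $L_{\rm id}L_\tau=(L^\circ)^2YY'$. By (6), (8) and $M_j\rho^2\le kC_1j\log n$,
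$$\log T_\tau\le\binom fkI+w+\frac\eta4j\log n+\theta_0^{-1}\log\binom nj+O(\log^2n).$$
Moreover,
$$\binom fkI\le\Big(\frac fn\Big)^2(\log n!-R)\le\Big(1-(1+\eta)\frac jn\Big)\log n!-\eta^2R.$$
Since $\log f!\ge\log n!-j\log n$, we obtain
$$\log\frac{T_\tau}{f!}\le-\eta^2R+w-\frac\eta4j\log n+\theta_0^{-1}\log\binom nj+O(\log^2n).$$
If $j\ge n^{1-b_0}$, the term $\theta_0^{-1}\log\binom nj$ is at most $(\eta/8+o(1))j\log n$. If $j\le n^{1-b}$, it is $o(R)$. Either way, (7) follows.

**Case 3: $n^{1-b}<j<n^{1-b_0}$.** This case arises only in part 3. There $\Delta=o(\mu)$, so $\ell\to1$ uniformly and $MI(\delta_*)=\log n!$. Consequently, for fixed $\theta\in(0,1)$,
$$M_jI\sim kj\log n,\qquad\mathbb E_0\ell^\theta=1-(\theta(1-\theta)+o(1))I.$$
In particular,
$$y_j(\tfrac12)\ge(k/2-2b-o(1))j\log n\ge(2\nu-o(1))j\log n,\qquad\text{where }\nu=\tfrac12-b>0.$$

Take $\theta=(1+\nu)/2$. The kernel $\ell^\theta$ differs from $1+\theta\rho gh$ by $o(\rho)$ in $L^2(P_0)$. In the orthonormal bases $(1,g)$ and $(1,h)$, its matrix therefore has diagonal entries $\mathbb E_0\ell^\theta$ and $O(\rho)$, and off-diagonal entries $o(\rho)$. Hence $s_1=\mathbb E_0\ell^\theta+o(\rho^2)$ and $s_2=O(\rho)$. Since $k\ge2$,
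$$2M_j\log s_1\le-(1-\nu^2-o(1))j\log n.$$

Now use the identity
$$L_{\rm id}L_\tau=(L_{\rm id}L_\tau)^{1-\theta}(L^\circ)^\nu\cdot L^\circ(YY')^\theta.$$
On $A_{\rm id}\cap A_\tau$, the factor before the dot is at most $\exp(MI+w-\nu y_j(\frac12))$. Applying (8) to the other factor gives
$$\log\frac{T_\tau}{f!}\le-R+w+\big(1-2\nu^2-(1-\nu^2)+o(1)\big)j\log n+O(\log^2n).$$
The coefficient of $j\log n$ is $-\nu^2+o(1)$, so (7) holds. This proves parts 2 and 3 of Theorem 1. ∎

## 4. The sparse regime

Assume $\mu=o(n\log n)$, and put $t_*=\mu+\Delta\le Mp$. By (3),
$$t_*\log\frac{t_*}{e\mu}\le n\log n,\qquad\Delta\ge\mu.\tag{9}$$
Hence $t_*=o(n\log n)$ and $t_*\le2\Delta$. So it suffices to show that w.h.p. $X\ge(1-5\varepsilon)t_*$, for each small fixed $\varepsilon>0$.

We identify a hypergraph $J$ with its edge set. We write $v(J)$ for the number of vertices it covers and $c(J)$ for its number of components.

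**Lemma 5.** Let $L$ and $s$ be bounded, and let $B_1,\dots,B_s$ be $k$-subsets of $[L]$, not necessarily distinct. Let $V_1,\dots,V_L\subseteq[n]$ be disjoint sets of size $\lfloor n/L\rfloor$. Suppose $p'n^{k-1}\to\infty$. Then with probability $1-o(1)$, $\mathcal H_k(n,p')$ contains edge-disjoint matchings $F_1,\dots,F_s$, each of size $(1-o(1))n/L$, such that every edge of $F_i$ has one vertex in each $V_v$ with $v\in B_i$.

*Proof.* Colour the edges independently and uniformly with $s$ colours. Let $F_i$ be a maximal matching of the required shape in colour $i$. The probability that some $k$ disjoint sets of size at least $\zeta n$ have no transversal edge of some colour is at most $s2^{kn}\exp(-p'(\zeta n)^k/s)$. This is $o(1)$ if $\zeta\to0$ slowly enough. ∎

Apply the lemma with sets $B_i$ that pairwise meet exactly in $\{1\}$, and with $L=s(k-1)+1$. With probability $1-o(1)$, each of $G$ and $H$ then contains $(1-o(1))n/L$ vertex-disjoint copies of this $s$-edge star. Align these copies, take $s$ large and apply Lemma 4. This shows that w.h.p. $X\ge(1-\varepsilon)n/(k-1)$. We may therefore assume
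$$t_*\ge(1+3\varepsilon)\frac n{k-1}.\tag{10}$$

Put
$$r=\frac{t_*}M,\quad\alpha=\frac n{t_*},\quad\beta=(1+\varepsilon)\alpha\le k-1,\quad t=\frac n\beta=\frac{t_*}{1+\varepsilon},\quad q_0=qn^{-\varepsilon\alpha}.$$
By (9), $pq\ge rn^{-\alpha}/e$. Hence $q_0^2\ge rn^{-(1+2\varepsilon)\alpha}/e\ge r^2$, where the last step uses (10) and $r=n^{1-k+o(1)}$. Thus
$$r\le p,\qquad r\le q_0,\qquad rn^{-\beta}\le e\,pq_0.\tag{11}$$

Choose $\omega\to\infty$ so slowly that $\omega t=o(n\log n)$, and let $p_1=\min(p,\omega t/M)$. Then $p_1\ge t/M$, $p_1n^{k-1}\to\infty$ and $Mp_1=o(n\log n)$.

### 4.1 Balanced hypergraphs

Call a $k$-uniform hypergraph $F$ on $[n]$ *balanced* if:

* **(B1)** its maximum degree is at most $\log n$;
* **(B2)** $v(J)\ge\beta|J|$ for all $J\subseteq F$;
* **(B3)** at most $\sqrt n$ connected $J\subseteq F$ satisfy $v(J)\le\min\{\log\log n,\ (k-1)|J|\}$.

A balanced hypergraph has at most $t$ edges, and all its subhypergraphs are balanced.

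**Lemma 6.** With probability $1-o(1)$, $\mathcal H_k(n,p_1)$ contains a balanced hypergraph with at least $(1-2\varepsilon)t$ edges.

*Proof.* The expected number of subhypergraphs of the kind counted in (B3) is at most
$$\sum_{v\le\log\log n}n^v\,2^{v^k}p_1^{v/(k-1)}=n^{o(1)}.$$
So with probability $1-o(1)$, every subhypergraph satisfies (B3). For (B1) and (B2), we pass to a subsequence on which $t/n$ either tends to infinity or is bounded.

Suppose $t/n\to\infty$. Randomly thin the hypergraph to density $(1-\varepsilon)t/M$, and delete all edges at vertices of degree greater than $kt/n$. The mean degree is $(1-\varepsilon)kt/n\to\infty$, so by Chebyshev's inequality the expected number of deleted edges is $o(t)$. What remains has maximum degree at most $k/\beta=o(\log n)$, which gives both (B1) and (B2).

Suppose $t=O(n)$. Take $L=\lceil k/\varepsilon\rceil$ and $s=\lfloor L/\beta\rfloor$. For $i\le s$ and $v\le L$, let $w_{iv}$ be the length of $[(i-1)\beta,i\beta)\cap[v-1,v)$. Then $\sum_vw_{iv}=\beta$ and $\sum_iw_{iv}\le1$. Since $\beta\le k-1$, we can choose a $k$-set $B_i\subseteq[L]$ containing every $v$ with $w_{iv}>0$.

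Let $F$ be the union of the matchings given by Lemma 5. It has bounded degree and $(1-o(1))sn/L\ge(1-2\varepsilon)t$ edges. Let each edge of $F_i$ give weight $w_{iv}$ to its vertex in $V_v$. Every edge gives total weight $\beta$, and every vertex receives at most 1. This proves (B2). ∎

**Lemma 7.** Let $F$ be balanced and let $\tau\in S_n$ be uniformly random. Then, uniformly in $F$ and $i$,
$$\mathbb P(|F\cap\tau F|\ge i)\le e^{o(n\log n)}n^{-\beta i}.$$

*Proof.* Let $J\subseteq F$ have $i$ edges. Each component $J'$ of $J$ has $v(J')-1\ge\beta|J'|-1$ by (B2). If $v(J')>(k-1)|J'|$, then in fact $v(J')-1\ge\beta|J'|$. By (B3), the number of other components is at most $\sqrt n+n/\log\log n$. Hence
$$v(J)-c(J)\ge\beta i-o(n).$$

Embedding each component vertex by vertex, we see that at most $n^{c(J)}(k\log n)^{v(J)}$ injections map $J$ into $F$. Each agrees with $\tau$ with probability at most $(e/n)^{v(J)}$. Therefore
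$$\mathbb P(\tau J\subseteq F)\le(ek\log n)^n\,n^{-\beta i+o(n)}.$$
Now sum over the at most $2^t$ choices of $J$. ∎

### 4.2 A second moment at density $q_0$

Obtain $G_1$ from $G$ by keeping each edge independently with probability $p_1/p$. Let $F\subseteq G_1$ be a hypergraph as in Lemma 6, chosen by a fixed rule, with $F=\emptyset$ if none exists. Independently, let $\pi\in S_n$ be uniform and let $H_0\sim\mathcal H_k(n,q_0)$. Define
$$Z=\mathbb E\big[q_0^{-|F|}\mathbf 1\{F\ne\emptyset,\ \pi F\subseteq H_0\}\ \big|\ G,H_0\big].$$
Then $\mathbb E[Z\mid G]=\mathbb P(F\ne\emptyset\mid G)$, which is at least $\frac12$ with probability $1-o(1)$.

Let $(G_1',F')$ be a conditionally independent copy of $(G_1,F)$ given $G$, and let $\tau$ be an independent uniform permutation. Then
$$\mathbb EZ^2\le\mathbb E\,q_0^{-|\tau F\cap F'|}.$$
If $|\tau F\cap F'|=j$, then some balanced $J$ with $j$ edges satisfies $J\subseteq G_1$ and $\tau J\subseteq G_1'$. For fixed $J$ and $\tau$, this has probability $p_1^{2j}p^{-|J\cap\tau J|}$. So for $j\le t$, Lemma 7 gives
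$$\mathbb P(|\tau F\cap F'|=j)\le e^{o(n\log n)}\binom Mjp_1^{2j}\max\{1,n^{-\beta}/p\}^j\le e^{o(n\log n)}q_0^j.$$
The last step uses $\binom Mjp_1^j\le e^{Mp_1}$, $p_1\le\omega r$ and (11).

Thus $\mathbb EZ^2\le e^{o(n\log n)}$. By Markov's inequality, $\mathbb E[Z^2\mid G]\le n\,\mathbb EZ^2$ with probability $1-o(1)$. By Cauchy–Schwarz, with probability $1-o(1)$ over $G$,
$$\mathbb P\big(X(G,H_0)\ge(1-2\varepsilon)t\ \big|\ G\big)\ge e^{-o(n\log n)}.\tag{12}$$

### 4.3 Sprinkling

**Lemma 8.** Let $\xi:\{0,1\}^M\to\mathbb R$ be increasing, and suppose that changing one coordinate changes $\xi$ by at most 1. Let $\lambda>0$ and $q=e^\lambda q_0\le1$. Then, for the product measures of densities $q_0$ and $q$,
$$\log\mathbb E_{q_0}e^{\lambda\xi}\le\lambda\,\mathbb E_q\xi.$$

*Proof.* Let $Q$ be the probability measure proportional to $e^{\lambda\xi}\,d\mathbb P_{q_0}$. Under $Q$, given all the other coordinates, any coordinate equals 1 with probability at most $e^\lambda q_0/(1-q_0+e^\lambda q_0)\le q$. Revealing the coordinates one at a time shows that $\mathbb P_q$ stochastically dominates $Q$. By Jensen's inequality,
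$$\log\mathbb E_{q_0}e^{\lambda\xi}=-\log\mathbb E_Qe^{-\lambda\xi}\le\lambda\mathbb E_Q\xi\le\lambda\mathbb E_q\xi.\qquad∎$$

Apply this to $\xi=X(G,\cdot)$ with $\lambda=\varepsilon n\log n/t_*$. For $G$ satisfying (12),
$$\mathbb E[X\mid G]\ge(1-2\varepsilon)t-o(n\log n)/\lambda\ge(1-3\varepsilon-o(1))t_*.$$
Hence $\mathbb EX-1\ge(1-4\varepsilon)t_*$. Since $0\le X\le M$, we have $\mathbb P(X\ge\mathbb EX-1)\ge1/M$. Lemma 4 now shows that w.h.p. $X\ge(1-5\varepsilon)t_*$. This completes the proof of Theorem 1. ∎

## 5. The limit law

Now $k\ge3$ and $p,q$ are fixed. Thus $x^4/M\to0$ and $x^3/\sqrt M=O(\log^{3/2}n)$.

For an index $\alpha=(\pi,\pm)\in S_n\times\{\pm\}$, put
$$a_\alpha(e)=\pm\frac{G_{\pi^{-1}e}-\hat p}{\sqrt{\hat p(1-\hat p)}},\qquad h_e=\frac{H_e-q}{\sqrt{q\bar q}},\qquad D_\alpha=\frac1{\sqrt M}\sum_ea_\alpha(e)h_e.$$
Then
$$\operatorname{disc}(G,H)=\hat\sigma\max_\alpha D_\alpha,\qquad\text{where }\hat\sigma^2=M\hat p(1-\hat p)q\bar q.$$
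We show that, for typical $G$, this maximum behaves as if the $D_\alpha$ were independent.

### 5.1 Correlations

Define
$$R_{\alpha\beta}=\frac1M\sum_ea_\alpha(e)a_\beta(e),\qquad T_{\alpha\beta\gamma}=\frac1M\sum_ea_\alpha(e)a_\beta(e)a_\gamma(e).$$
For a pair of indices, let $f=n-j$ be the number of points at which their permutations agree. Call a pair $\alpha\ne\beta$ *bad* if $f>\sqrt n$ or $|R_{\alpha\beta}|>n^{-1.1}$.

**Lemma 9.** With probability $1-o(1)$, the hypergraph $G$ has the following properties.

* **(a)** $|\hat p-p|\le M^{-1/2}\log n$.
* **(b)** Every pair satisfies $\pm R_{\alpha\beta}=1-(1+O(n^{-0.9}))M_j/M$, where $\pm$ is the product of the two signs.
* **(c)** The proportion of pairs that are bad is at most $\exp(-n^{0.4})$.
* **(d)** $T_{\alpha\beta\gamma}=O(n^{-1/2})$ whenever $\alpha,\beta,\gamma$ are not all equal and contain no bad pair.

*Proof.* Part (a) is Chebyshev's inequality. For the other parts we use McDiarmid's bounded differences inequality.

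(b) Let $\tau$ be the relative permutation of the pair, and put $N_\tau=|\{e:G_e\ne G_{\tau e}\}|$. Then
$$\pm R_{\alpha\beta}=1-\frac{N_\tau}{2M\hat p(1-\hat p)}.$$
By the count at the end of Section 2, $\mathbb EN_\tau=2p\bar pM_j(1+O(1/n))$. The variable $N_\tau$ depends on at most $M_j$ indicators, each of which changes it by at most 2. For $j\ge2$ it therefore deviates from its mean by more than $n^{-0.9}M_j$ with probability at most $\exp(-\Omega(jn^{0.2}))$. Take a union bound over $j$ and the at most $n^j$ choices of $\tau$.

(c) The proportion of $\tau$ with $f>\sqrt n$ is at most $1/\lceil\sqrt n\rceil!$. An invariant $k$-set consists of some number $i$ of fixed points and at most $(k-i)/2$ longer cycles. So if $f\le\sqrt n$, there are only $O(n^{k/2})=O(Mn^{-3/2})$ invariant $k$-sets. In that case $|N_\tau-2Mp\bar p|\le Mn^{-1.2}$ except with probability $\exp(-\Omega(n^{0.6}))$. Markov's inequality and (a) give (c).

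(d) Suppose three permutations $\pi_1,\pi_2,\pi_3$ pairwise agree in at most $\sqrt n$ points. Then $\sum_e\prod_i(G_{\pi_i^{-1}e}-p)$ has mean $O(Mn^{-3/2})$. It deviates from its mean by $Mn^{-1/2}$ with probability at most $\exp(-\Omega(n^2))$. A union bound over $(n!)^3$ triples, together with (a), handles distinct indices.

For repeated indices, note that $a_\alpha^2=1+c_\alpha a_\alpha$ with $c_\alpha=O(1)$. Hence $T_{\alpha\alpha\beta}=c_\alpha R_{\alpha\beta}$. ∎

Fix such a $G$ for the rest of the proof. Since $\hat\sigma/\sigma=1+o(x^{-2})$, it suffices to prove that $x(\max_\alpha D_\alpha-z)$ converges to the Gumbel law.

If $S$ is a sum of $M$ independent centred variables, each of size $O(M^{-1/2})$, then
$$\log\mathbb Ee^{xS}=\tfrac12x^2\,\mathbb ES^2+\tfrac16x^3\,\mathbb ES^3+O(x^4/M).\tag{13}$$
Thus $\psi_\alpha:=\log\mathbb Ee^{xD_\alpha}=x^2/2\pm\kappa x^3/6+o(1)$, where $\pm$ is the sign of $\alpha$. By the definition of $z$,
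$$\sum_\alpha e^{\psi_\alpha-xz}\sim x\sqrt{2\pi},\qquad e^{\psi_\alpha-xz}=O(x/n!).\tag{14}$$

We interpolate as follows. For $s\in[0,1]$, declare each $k$-set $e$ *shared* independently with probability $s$. If $e$ is shared, put $h_e^\alpha=h_e$ for all $\alpha$. Otherwise let the $h_e^\alpha$ be independent copies of $h_e$. Redefine
$$D_\alpha=M^{-1/2}\sum_ea_\alpha(e)h_e^\alpha,$$
and write $\mathbb E^s$ for expectation in this model.

The case $s=1$ is the original process, and at $s=0$ the $D_\alpha$ are independent. The law of each individual $D_\alpha$ does not depend on $s$.

**Lemma 10.** There are numbers $\theta_{\alpha\beta}\in[\frac12,1]$ such that
$$\sum_{(\alpha,\beta)\text{ bad}}\int_0^1\mathbb E^s\exp\big(\theta_{\alpha\beta}\,x(D_\alpha+D_\beta-2z)\big)\,ds=o(x^{-2}).$$

*Proof.* Write $R=R_{\alpha\beta}$.

*Pairs with equal signs and $2\le j\le n/20$.* By Lemma 9(b), $R$ is bounded below by a positive constant, and
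$$1-R\ge(1-o(1))\big(1-(1-j/n)^3\big)\ge(2.85-o(1))j/n.$$
Take $\theta_{\alpha\beta}=\frac12$ and $S=(D_\alpha+D_\beta)/2$. Then $\mathbb E^sS^2=1-(1-sR)/2$.

The $e$-th summands of $S$ and $D_\alpha$ coincide unless $e$ is unshared or $a_\alpha(e)\ne a_\beta(e)$. The latter holds for a fraction $O(1-R)$ of the sets $e$. So the third moments of $S$ and $D_\alpha$ differ by $O((1-s)+(1-R))/\sqrt M=O(1-sR)/\sqrt M$. By (13) and (14),
$$\mathbb E^se^{x(S-z)}\le O(x/n!)\exp\big(-(\tfrac14-o(1))x^2(1-sR)\big).$$
Its integral over $s$ is $O(n^{-1.4j}/(x\,n!))$. There are at most $2\,n!\,n^j$ such pairs for each $j$. Their total contribution is therefore $O(n^{-0.8}/x)=o(x^{-2})$.

*All other bad pairs.* Let $R_+=\max(R,0)$ and take $\theta_{\alpha\beta}=1/(1+R_+)$. By (13) and $xz=x^2+O(\log^2n)$, the integrand is at most
$$(n!)^{-2}\exp\Big(\frac{2R_+}{1+R_+}\log n!+O(\log^2n)\Big).$$

If the signs differ or $f\le\sqrt n$, then $R_+=O(n^{-0.9})$ by Lemma 9(b). By Lemma 9(c), these pairs contribute at most $\exp(-n^{0.4}+O(n^{0.1}\log n))$.

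The remaining pairs have equal signs and $\sqrt n<f<0.95n$. With $u=f/n$, we have $R_+\le u^3+O(n^{-0.9})$. The pairs with a given $f$ therefore contribute at most
$$\frac2{f!}\exp\Big(\frac{2u^2}{1+u^3}f\log n+O(n^{0.1}\log n)\Big).$$
For $u\le0.1$, we have $2u^2/(1+u^3)\le0.02$ and $\log f!\ge(\frac12-o(1))f\log n$. For $0.1<u<0.95$, we have $2u^2/(1+u^3)<0.98$ and $\log f!\sim f\log n$. So each $f$ contributes at most $n^{-0.01f}$, which completes the proof. ∎

### 5.2 Comparison with independent variables

Fix an integer $m\ge2$ and a real $c>0$. Put
$$w_\alpha=c\,e^{mx(D_\alpha-z)},\qquad W=\sum_\alpha w_\alpha,\qquad\Phi(D)=e^{-W}.$$

**Lemma 11.** $\mathbb E^1\Phi-\mathbb E^0\Phi\to0$.

*Proof.* For $1\le r\le4$, uniformly in $D$,
$$\sum_{\alpha_1,\dots,\alpha_r}|\partial_{\alpha_1\cdots\alpha_r}\Phi|=O\big(x^r(1+W)^re^{-W}\big)=O(x^r).\tag{15}$$
Also,
$$\frac d{ds}\mathbb E^s\Phi=\sum_e\big(\mathbb E^s[\Phi\mid e\text{ shared}]-\mathbb E^s[\Phi\mid e\text{ unshared}]\big).$$

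Let $D^{(e)}$ be the vector $D$ with its $e$-th summand removed. That summand is centred, is independent of $D^{(e)}$, and has sup norm $O(M^{-1/2})$. Expand $\Phi$ about $D^{(e)}$ to third order. By (15), the $e$-th difference above equals
$$\frac1{2M}\sum_{\alpha\ne\beta}a_\alpha(e)a_\beta(e)\,\mathbb E^s\partial_{\alpha\beta}\Phi(D^{(e)})+\frac{\mathbb Eh_e^3}{6M^{3/2}}{\sum}'a_\alpha(e)a_\beta(e)a_\gamma(e)\,\mathbb E^s\partial_{\alpha\beta\gamma}\Phi(D^{(e)})+O\Big(\frac{x^4}{M^2}\Big),$$
where $\sum'$ runs over triples that are not all equal.

Replacing $D^{(e)}$ by $D$ costs a further $O(x^4/M^2)$. For the second sum this follows directly from (15). For the first sum, the linear Taylor term has mean zero and (15) bounds the quadratic remainder. Summing over $e$ gives
$$\Big|\frac d{ds}\mathbb E^s\Phi\Big|\le\sum_{\alpha\ne\beta}|R_{\alpha\beta}|\,\mathbb E^s|\partial_{\alpha\beta}\Phi|+O(M^{-1/2}){\sum}'|T_{\alpha\beta\gamma}|\,\mathbb E^s|\partial_{\alpha\beta\gamma}\Phi|+o(1).$$

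By (15) and Lemma 9(d), the terms containing no bad pair total $O(x^2n^{-1.1}+x^3M^{-1/2}n^{-1/2})=o(1)$.

For the other terms, $R$ and $T$ are bounded, and for $\alpha\ne\beta$,
$$|\partial_{\alpha\beta}\Phi|+M^{-1/2}\sum_\gamma|\partial_{\alpha\beta\gamma}\Phi|\le O(x^2)\,w_\alpha w_\beta(2+W)e^{-W}\le O(x^2)\,(w_\alpha w_\beta)^{\theta_{\alpha\beta}/m}.$$
The last step uses $(w_\alpha w_\beta)^{1-\theta_{\alpha\beta}/m}\le(1+W)^2$. Now sum over bad pairs, integrate over $s$ and apply Lemma 10. ∎

### 5.3 Proof of Theorem 2

Let $\chi(u)=e^{-u}(1-\exp(-ce^{mu}))$. This function has bounded variation, and $\int_{\mathbb R}\chi=c^{1/m}\Gamma(1-1/m)$. We have
$$\mathbb E(1-e^{-w_\alpha})=e^{\psi_\alpha-xz}\,\widetilde{\mathbb E}\,\chi\big(x(D_\alpha-z)\big),$$
where $\widetilde{\mathbb E}$ refers to the law tilted by $e^{xD_\alpha}$.

Under the tilted law, $D_\alpha$ is still a sum of independent terms of size $O(M^{-1/2})$. Its mean is $x+O(x^2/\sqrt M)=z+o(1)$, and its variance is $1+o(1)$. By the Berry–Esseen theorem, its distribution function is within $O(M^{-1/2})=o(1/x)$ of the corresponding normal one. Integration by parts and dominated convergence give, uniformly in $\alpha$,
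$$\widetilde{\mathbb E}\,\chi\big(x(D_\alpha-z)\big)\sim\frac{c^{1/m}\Gamma(1-1/m)}{x\sqrt{2\pi}}.$$

Put $W_m=\sum_\alpha e^{mx(D_\alpha-z)}$. By (14), independence at $s=0$ and Lemma 11, the original process satisfies
$$\mathbb E\,e^{-cW_m}\to\exp\big(-c^{1/m}\Gamma(1-1/m)\big)\qquad(c>0,\ m\ge2).\tag{16}$$
Letting $c\downarrow0$ shows that $W_2$ is tight.

Let $U=\max_\alpha e^{x(D_\alpha-z)}$, so that $U^m\le W_m\le U^{m-2}W_2$. Fix $v>0$. For $0<u<v$,
$$\mathbb P(U\le v)\ge\mathbb E\,e^{-W_m/u^m}-e^{-(v/u)^m}.$$
For $u>v$ and any $K>0$,
$$\mathbb P(U\le v)\le\mathbb P(W_2>K)+e^{Kv^{m-2}/u^m}\,\mathbb E\,e^{-W_m/u^m}.$$
In both bounds, first let $n\to\infty$ using (16). Then let $m\to\infty$, then $K\to\infty$, and finally $u\to v$. This gives $\mathbb P(U\le v)\to e^{-1/v}$. Taking $v=e^y$ proves Theorem 2. ∎
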